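\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\allowdisplaybreaks \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}[section]
\newenvironment{dfn}{\begin{defn} \rm }{\end{defn}}
\newenvironment{exa}{\begin{example} \rm }{\end{example}}
\newenvironment{rmk}{\begin{remark} \rm }{\hfill $\Box$ \end{remark}}
\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\medskip}
\newenvironment{prfof}[1]{\noindent {\it Proof of #1} \ }{\hfill $\Box$\medskip}

\newcommand\od{\mathrm{d}} \newcommand\ad{\mathrm{ad}} \newcommand\Ad{\mathrm{Ad}}
\newcommand\tr{\mathrm{tr}} \newcommand\pd{\partial}
\newcommand{\ld}{\lambda} \newcommand{\Ld}{\Lambda} \newcommand{\al}{\alpha}
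\newcommand{\sg}{\sigma} \newcommand{\om}{\omega} \newcommand{\ka}{\kappa}
\newcommand{\ta}{\theta} \newcommand{\Ta}{\Theta}
\newcommand\C{\mathbb{C}} \newcommand\Z{\mathbb{Z}}
\newcommand\fg{\mathfrak{g}} \newcommand\fh{\mathfrak{h}} \newcommand\fa{\mathfrak{a}}
\newcommand\fe{\mathfrak{e}} \newcommand\fp{\mathfrak{p}} \newcommand\fl{\mathfrak{l}}
\newcommand\cA{\mathcal{A}} \newcommand\cB{\mathcal{B}} \newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}} \newcommand\cG{\mathcal{G}} \newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}} \newcommand\cT{\mathcal{T}} \newcommand\cU{\mathcal{U}}
\newcommand\hA{\hat{\mathcal{A}}} \newcommand\hB{\hat{\mathcal{B}}}
\newcommand\la{\langle} \newcommand\ra{\rangle}

\begin{document}
\title{Obstacles to the Linearization of Virasoro Symmetries for Drinfeld-Sokolov Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

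\begin{abstract}
The Virasoro symmetries of a Drinfeld-Sokolov hierarchy act on a tau function by linear operators plus multiplication by differential polynomials, called obstacles. We find a closed formula for the obstacles, valid for every affine Kac-Moody algebra $X_N^{(r)}$, every set of marked vertices, and the tau function of every weight of nonzero level. We deduce that the symmetries are linear exactly when $X_N$ is simply-laced and the weight is fundamental of level one. They can be linearized by a Miura-type change of the tau function exactly when $X_N$ is simply-laced and the level is one. No bi-Hamiltonian structure is needed. In particular, the nonlinear Virasoro symmetries of the Kaup-Kupershmidt hierarchy are linearizable.
\end{abstract}

\tableofcontents

\section{Introduction}

The construction of Drinfeld and Sokolov \cite{DS}, as extended in \cite{dGHM}, attaches an integrable hierarchy to an affine Kac-Moody algebra $\fg$ and a nonempty set $I$ of marked vertices of its Dynkin diagram. All these hierarchies have tau functions and Virasoro symmetries. Linearity of the action of the latter on the former is one of the axioms by which Dubrovin and Zhang \cite{DZ} single out the hierarchies of topological field theory. Our purpose is to decide for which Drinfeld-Sokolov hierarchies this property holds.

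For $I=\{0\}$, Wu \cite{Wu} defined a tau function uniformly in $\fg$ and wrote the Virasoro symmetries as
\begin{equation}\label{vir}
\frac{\pd\tau}{\pd\beta_k}=V_k\tau+O_k\tau,
\end{equation}
with linear operators $V_k$ and differential polynomials $O_k$, the \emph{obstacles}. Extending work of Hollowood, Miramontes and S\'anchez Guill\'en \cite{HMSG}, he proved that the obstacles vanish when $\fg$ is simply-laced or twisted. He conjectured that those with $k\ge1$ do not vanish in types B, C, F, G. He also observed that linearity can fail at other vertices, for instance for the Kaup-Kupershmidt hierarchy.

Three later results bear on these questions. First, Chang and Wu \cite{CW} used the CKP hierarchy to compute the obstacles in type $C_n^{(1)}$, and showed that they are nontrivial. Second, tau functions and Virasoro symmetries were constructed for all pairs $(\fg,I)$ by Liu, Wu, Zhang and Zhou \cite{LWZZ} and by Liu, Wu and Zhang \cite{LWuZ}. The index in \eqref{vir} runs over $k\ge0$. The flow with $k=-1$ occurs only for untwisted $\fg$ with $I=\{0\}$ up to a diagram automorphism \cite{LWuZ}; it is linear \cite{Wu}, and we leave it aside.

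The third result is the closest to ours. Liu, Wang and Zhang \cite{LWaZ} allow a Miura-type change $\tau\mapsto e^G\tau$, where $G$ is a formal series of differential polynomials. They proved that a tau-symmetric bi-Hamiltonian deformation of the principal hierarchy of a semisimple Frobenius manifold has linearizable Virasoro symmetries if and only if all its central invariants equal $1/24$. With the central invariants computed in \cite{DLZ}, this decides linearizability for untwisted $\fg$ and $I=\{0\}$. The criterion requires a bi-Hamiltonian structure, and the twisted hierarchies are expected not to have a local one \cite[Section 9]{DLZ}.

\vskip 1ex

We treat all cases at once. Let $\fg$ be of type $X_N^{(r)}$, with Coxeter number $h$ and central element $c$, and put $M=rh$. Every weight $\mu$ of $\fg$, integral or not, determines a tau function $\tau_\mu$ (cf.\ \cite{Mi}). It belongs to the hierarchy $(\fg,I)$ if $\mu(\al_i^\vee)=0$ for $i\notin I$. Suppose the level $\ka=\mu(c)$ is nonzero. Then $\tau_\mu$ satisfies \eqref{vir} with $O_0$ constant and
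\begin{equation}\label{Vk}
V_k=\frac1{2\ka M}\sum_{i+j=Mk}\frac{\pd^2}{\pd t_i\,\pd t_j}+\frac1M\sum_{j}j\,t_j\frac{\pd}{\pd t_{j+Mk}},
\end{equation}
where $i,j$ run over the positive exponents. Our first result computes the obstacles.

\begin{thm}\label{thm-formula}
For $k\ge1$, the obstacle $O_k$ of $\tau_\mu$ is the coefficient of $\ld^{-k}$ in
\begin{equation}\label{formula}
\cO(\ld)=\frac1{2\ka^2}\sum_{\al}\Big(\ka-\frac{(\al\mid\al)}2\Big)(B_\al\mid B_{-\al})
+\frac14\,\tr\big(\Pi_\Ta\,\eta(\eta-1)\big),
\end{equation}
where $\al$ runs over the roots of $X_N$, and long roots have $(\al\mid\al)=2$.
\end{thm}

Here $B$ is a logarithmic derivative of the dressing operator $\Ta$ in the spectral parameter, $\Pi_\Ta$ is the projection onto the dressed Cartan subalgebra, and $\eta$ is a constant operator determined by $\mu$; see \eqref{AB} and \eqref{eta}. The formula leads to a complete classification.

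\begin{thm}\label{thm-main}
Let $\fg$ be any affine Kac-Moody algebra, of type $X_N^{(r)}$, and let $\mu$ be a weight of level $\ka\ne0$, taken modulo the null root.
\begin{itemize}
\item[(i)] If $X_N$ is simply-laced and $\mu$ is a fundamental weight of level one, then $O_k=0$ for all $k\ge1$. In every other case, $O_k\ne0$ for each $k\ge2$. For Wu's tau function in types B, C, F, G one also has $O_1\ne0$.
\item[(ii)] The Virasoro symmetries of $\tau_\mu$ are linearizable by a Miura-type change (Definition~\ref{def-lin}) if and only if $X_N$ is simply-laced and $\ka=1$.
\end{itemize}
\end{thm}

The tau function $\tau^I$ of \cite{LWZZ,LWuZ} has level one, and $\tau^{\{0\}}$ is Wu's tau function. We therefore obtain the following.

\begin{cor}
If $\fg$ is simply-laced or twisted, the Virasoro symmetries of $\tau^I$ are linearizable for every $I$. They are already linear if and only if $I$ is a single vertex with dual Kac label $1$. If $\fg$ is of type B, C, F or G, they are linearizable for no $I$.
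\end{cor}

Two parts of Theorem~\ref{thm-main} are not new. The first sentence of (i) is the theorem of \cite{HMSG,Wu}, which we quote in the twisted case. For untwisted $\fg$ and $I=\{0\}$, part (ii) is what \cite{LWaZ,DLZ} give, although our proof does not use them.

The necessity in (ii) comes from comparing double poles with simple poles in the dispersionless limit. This idea is taken from the study of the loop equation in \cite{DZ,LWaZ}; here \eqref{formula} replaces the Frobenius manifold. For the sufficiency we use B\"acklund transformations of Riccati type, familiar from \cite{NY,MV}. We compose them to lift the translations of the affine Weyl group, and then interpolate from the lattice to complex translations, much as the lattice variable is made continuous in the extended Toda hierarchy \cite{CDZ}. This proves more than (ii): for a fixed $\fg$, all tau functions of the same nonzero level are equivalent, together with their Virasoro symmetries (Theorem~\ref{thm-equiv}).

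\vskip 1ex

Section~2 sets up the hierarchies and their tau functions. In Section~3 we prove Theorem~\ref{thm-formula} and Theorem~\ref{thm-main}(i). Section~4 contains the proof of Theorem~\ref{thm-main}(ii). Examples follow in Section~5, and some remarks in Section~6.

\section{Drinfeld-Sokolov hierarchies and their tau functions}

\subsection{The principal realization of affine Kac-Moody algebras}

We use the following notation for $\fg$. The Cartan subalgebra is $\fh$ and the null root is $\delta$. For $0\le i\le n$, the Chevalley generators are $e_i,f_i$, the simple roots and coroots are $\al_i,\al_i^\vee$, the fundamental weights are $\varpi_i$, and the Kac labels and dual Kac labels are $k_i,k_i^\vee$. The facts in this subsection are in \cite[Chapters 8 and 14]{Kac}; see also \cite[Section 2]{LWuZ}.

Let $\cG$ be the simple Lie algebra of type $X_N$, with the invariant form for which long roots have square length $2$. The principal gradation of $\fg$ corresponds to a gradation $\cG=\bigoplus_{p\in\Z/M\Z}\cG_p$. Let $\cL$ be the Lie algebra of series $X=\sum_{p\le p_0}X_pz^p$ with $X_p\in\cG_p$, under the pointwise bracket. Put
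\[
\ld=z^M,\qquad \ta=\ld\frac{\od}{\od\ld},\qquad \la X\mid Y\ra=\hbox{the constant term of }(X\mid Y).
\]
The space $\fe=\cL\oplus\C c\oplus\bigoplus_{k\ge0}\C d_k$ is a Lie algebra in which $c$ is central and
\[
[X,Y]_\fe=[X,Y]+\la\ta X\mid Y\ra c,\quad [d_k,X]_\fe=-\ld^k\ta X,\quad [d_k,d_l]_\fe=(k-l)d_{k+l}.
\]
It is graded by $\deg z=1$, $\deg c=0$, $\deg d_k=Mk$. The subalgebra $\cL\oplus\C c\oplus\C d_0$ is a completion of $\fg$, with $e_i=zE_i$ and $f_i=z^{-1}F_i$. The part of degree zero is $\fh=\cG_0\oplus\C c\oplus\C d_0$. We denote the projections for this gradation by $X_{<0}$, $X_{\ge0}$ and $X_\fh$.

The element $E=\sum_iE_i$ is regular semisimple, so its centralizer $\fa$ is a graded Cartan subalgebra of $\cG$. Roots of $\cG$ are taken with respect to $\fa$. We write $X_\al$ for the component of $X$ in the root space of $\al$, and $X^\perp$ for its component in $\fa^\perp$. The subalgebra $\cG_0$ is abelian of dimension $n$, consists of semisimple elements, and lies in $\fa^\perp$. Since $\ad_E$ is invertible on $\fa^\perp$,
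\begin{equation}\label{aperp}
\fa^\perp=\bigoplus_{p=0}^{M-1}(\ad_E)^p\,\cG_0 .
\end{equation}
In particular $\cG$ has $nM$ roots.

Let $J$ be the set of exponents, counted with multiplicity, and $J_+$ its positive part. The principal Heisenberg subalgebra has generators $\Ld_j=z^jH_j$, $j\in J$, with $H_j\in\fa$ and
\[
\Ld_{j+M}=\ld\Ld_j,\qquad \la\Ld_i\mid\Ld_j\ra=M\delta_{i,-j}.
\]
For double exponents, $i+j=Mk$ means $\Ld_i=\ld^k\Ld_{-j}$. We rescale the Chevalley generators so that $\Ld_1=\sum e_i$. Then $[\Ld_1,\Ld_{-1}]_\fe=c$ gives $\Ld_{-1}=\sum k_i^\vee f_i$.

Two symmetric operators on $\cG$ will be needed:
\begin{equation}\label{PiK}
\Pi=\frac1M\sum_{0<j<M}(H_{-j}\mid\cdot\,)\,H_j,\qquad K=\frac1{2M}\sum_{0<j<M}\ad_{H_{-j}}\ad_{H_j}.
\end{equation}
The first is the orthogonal projection onto $\fa$. The second vanishes on $\fa$ and equals $(\al\mid\al)/2$ on the root space of $\al$. Both preserve the gradation and commute with $\ad_{\fa}$.

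\subsection{Tau functions and Virasoro symmetries}

We follow the description by dressing operators in \cite{HMSG,Wu,LWuZ}. Let $\Ta=e^S$ with $S\in\cL_{<0}$, and let $\cB$ be the ring of polynomials in the coefficients of $S$. We write $\Ta X\Ta^{-1}$ for the action of $\Ta$ on $\cL$, and $\Ad_\Ta$ for its action on $\fe$.

Let $\fp\subset\fe$ be the subalgebra spanned by $\Ld_j$ $(j\in J_+)$ and $d_k$ $(k\ge0)$. For $\xi\in\fp$ put $X^\xi=\Ad_\Ta\xi$. We define a derivation $\pd_\xi$ of $\cB$, and its action on symbols $\cF_\mu=\log\tau_\mu$ that depend linearly on $\mu\in\fh^*$, by
\begin{equation}\label{flows}
\pd_\xi\Ta=X^\xi_{<0}\,\Ta,\qquad \pd_\xi\cF_\mu=-\mu\big(X^\xi_\fh\big).
\end{equation}
From $\pd_\xi X^\zeta=[X^\xi_{<0},X^\zeta]_\fe$ one obtains $[\pd_\xi,\pd_\zeta]=\pd_{[\xi,\zeta]}$ and the zero-curvature equations
\begin{equation}\label{zc}
\pd_\xi X^\zeta_{\ge0}-\pd_\zeta X^\xi_{\ge0}+\big[X^\xi_{\ge0},X^\zeta_{\ge0}\big]_\fe=X^{[\xi,\zeta]}_{\ge0}.
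\end{equation}
The degree zero part of \eqref{zc} says that the equations for $\cF_\mu$ are compatible.

Set $\pd_j=\pd_{\Ld_j}$ and $\nabla_k=\pd_{-d_k}$, so that $[\pd_j,\nabla_k]=-\frac jM\pd_{j+Mk}$. The flows $\pd/\pd t_j=\pd_j$, with $x=t_1$, form the tau cover of the modified Drinfeld-Sokolov hierarchy. Its Lax operator is
\[
\Ta(\pd_x+\Ld_1)\Ta^{-1}=\pd_x+L,\qquad L=zE+q,\qquad q=[S_{-1},E]\in\cG_0,
\]
and its Virasoro symmetries are
\[
\frac{\pd}{\pd\beta_k}=\nabla_k+\frac1M\sum_{j\in J_+}j\,t_j\,\pd_{j+Mk},\qquad k\ge0.
\]

\begin{rmk}\label{rmk-I}
This setting contains the hierarchy for every set $I$ of marked vertices. Grade $\fg$ by $\deg e_i=1$ for $i\in I$ and $\deg e_i=0$ otherwise. Factor $\Ta=\Ta_0\Ta_I$, where $\log\Ta_0$ has $I$-degree zero and $\log\Ta_I$ has negative $I$-degree. The operator $\Ad_{\Ta_0}$ preserves $I$-degrees and fixes the derivations $d_k^I$ of this gradation. Hence the part of \eqref{flows} of negative $I$-degree is the same equation for $\Ta_I$, with the projection taken in the $I$-gradation. These are the equations for the tau cover and its Virasoro symmetries in \cite[Section 1]{LWuZ}.

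If $\mu(\al_i^\vee)=0$ for $i\notin I$, then $\Ad_{\Ta_0}$ does not change $\mu(X_\fh)$, so $\tau_\mu$ depends only on $\Ta_I$. The tau function $\tau^I$ corresponds to the level one weight with $\mu(\al_i^\vee)=k_i/(k_i^\vee\sum_{l\in I}k_l)$ for $i\in I$. Wu's tau function is $\tau_{\varpi_0}$.
\end{rmk}

From now on fix $\mu$ of level $\ka\ne0$, and write $\om_j=\pd_j\cF_\mu$. Comparing \eqref{vir} with \eqref{Vk}, we have $O_0=\mu(d_0)$ and
\begin{equation}\label{Ok}
O_k=\nabla_k\cF_\mu-\frac1{2\ka M}\sum_{i+j=Mk}\big(\om_i\om_j+\pd_i\om_j\big),\qquad k\ge1.
\end{equation}
Adding a multiple of $\delta$ to $\mu$ changes only the constant $O_0$.

Define $m\in\cG_0$ by $\mu|_{\cG_0}=(m\mid\cdot\,)$, and put
\begin{equation}\label{AB}
A=\Ta^{-1}\ta\Ta,\qquad B=\ka A+\Ta^{-1}m\,\Ta,\qquad D=\ta+\ka^{-1}\ad_m .
\end{equation}
For $X\in\cL$ we then have
\begin{equation}\label{DB}
D(\Ta X\Ta^{-1})=\Ta\big(\ta X+\ka^{-1}[B,X]\big)\Ta^{-1}.
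\end{equation}
The standard formulae
\[
\Ad_\Ta X=\Ta X\Ta^{-1}+\la A\mid X\ra c,\qquad
\Ad_\Ta d_k=d_k+\ld^k\Ta A\Ta^{-1}+\tfrac12\la\ld^kA\mid A\ra c
\]
are checked by differentiating along the path $e^{sS}$. They give
\begin{equation}\label{omB}
\om_j=-\la B\mid\Ld_j\ra,\quad \Pi B=-\frac1M\sum_{j\in J_+}\om_j\Ld_{-j},\quad
\nabla_k\cF_\mu=\frac1{2\ka}\la\ld^kB\mid B\ra\quad(k\ge1).
\end{equation}
Finally, set $R_j=\Ta\Ld_j\Ta^{-1}$ for $j\in J$, and $W=\Ta B^\perp\Ta^{-1}$. Let $\Pi_\Ta$ and $K_\Ta$ be the operators \eqref{PiK} with every $H_j$ replaced by $\Ta H_j\Ta^{-1}$.

\subsection{Differential polynomials and Miura-type changes}

Let $\cA\subset\cB$ be the subring generated by the components of $q^{(p)}=\pd_x^pq$, $p\ge0$. The next lemma is essentially known \cite{FF,LWuZ}; we prove it in the form we need.

\begin{lem}\label{lem-coord}
The components of the $q^{(p)}$ and the $\om_j$ are free generators of $\cB$. The coefficients of $R_j$, $W$, $\Pi_\Ta$ and $K_\Ta$ lie in $\cA$.
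\end{lem}
\begin{prf}
Give $S_{-p}$ weight $p$. Then $q^{(p-1)}$ is homogeneous of weight $p$, with linear part $(-\ad_E)^pS_{-p}$. The function $\om_j$ is homogeneous of weight $j$, with linear part $\frac{\ka j}M(S_{-j}\mid H_j)$ plus a function of $S_{-j}^\perp$. By \eqref{aperp} these linear parts are coordinates, and the first claim follows by induction on the weight.

The substitution $\Ta\mapsto\Ta e^{s\Ld_{-j}}$ fixes every $R_i$. It therefore commutes with $\pd_x$ and fixes $\cA$. It sends $B$ to $e^{-s\,\ad_{\Ld_{-j}}}B-\frac{\ka js}M\Ld_{-j}$, and so sends $\om_i$ to $\om_i+\ka js\,\delta_{ij}$. Thus $\cA$ is the ring of invariants of these substitutions. All the listed objects are invariant.
\end{prf}

We grade $\cA$ by the \emph{differential degree}, $\deg q^{(p)}=p$. Introduce
\[
\cD_k=\nabla_k-\frac1{\ka M}\sum_{i+j=Mk}\om_i\,\pd_j .
\]

\begin{lem}\label{lem-D}
The derivations $\pd_j$ and $\cD_k$ preserve $\cA$. The former raise the differential degree, and the latter do not lower it. Moreover,
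\begin{equation}\label{Dq}
\cD_kq=\ka^{-1}[E,W_{-Mk-1}].
\end{equation}
\end{lem}
\begin{prf}
By \eqref{flows}, $\pd_\xi q=[X^\xi_{-1},E]$. The constant term of $\pd_xR_j=-[L,R_j]$ then gives $\pd_jq=\pd_x(R_j)_0$, which proves the claims on $\pd_j$. Next,
\[
\cD_kq=\Big[E,\Big(\ld^k\,\Ta\Big(A+\frac1{\ka M}\sum_{0<i<Mk}\om_i\Ld_{-i}\Big)\Ta^{-1}\Big)_{-1}\Big].
\]
For $i>Mk$ the coefficient $(\ld^kR_{-i})_{-1}$ is $0$ or $H_{-1}$, so it commutes with $E$. The sum may therefore be extended to all $i\in J_+$. By \eqref{omB}, the expression conjugated by $\Ta$ becomes $\ka^{-1}(B^\perp-\Ta^{-1}m\Ta)$, and \eqref{Dq} follows.

The commutator $[\pd_x,\cD_k]$ is a finite linear combination of the $\pd_j$. Its coefficients are constants or multiples of $\pd_x\om_i$, which lie in $\cA$ because they are invariant under the substitutions in the preceding proof. Induction on $p$ now shows that $\cD_kq^{(p)}$ lies in $\cA$ and has no terms of degree less than $p$.
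\end{prf}

For a nonempty open set $\cU\subset\cG_0$, let $\hA$ be the ring of formal sums $G=\sum_{d\ge0}G_d$. Here $G_d$ is a polynomial of differential degree $d$ in $q',q'',\dots$, with coefficients holomorphic in $q\in\cU$. By Lemma~\ref{lem-D}, all $\pd_\xi$ extend to the polynomial ring $\hB=\hA[\om_j:j\in J_+]$.

\begin{dfn}\label{def-lin}
The Virasoro symmetries of $\tau_\mu$ are \emph{linearizable} if there are $\cU$, $G\in\hA$ and constants $c_k$ such that $\tilde\tau=e^G\tau_\mu$ satisfies $\pd\tilde\tau/\pd\beta_k=(V_k+c_k)\tilde\tau$ for all $k\ge0$.
\end{dfn}

This follows \cite{LWaZ}, except that terms of odd degree and the constants $c_k$ are allowed. Written out, the condition is
\begin{equation}\label{lin}
O_k+\cD_kG-\frac1{2\ka M}\sum_{i+j=Mk}\big(\pd_i\pd_jG+\pd_iG\,\pd_jG\big)=c_k .
\end{equation}
The notion is the same in the dependent variables of any hierarchy $(\fg,I)$. Indeed, these variables are differential polynomials in $q$ whose degree zero parts are basic invariants of the group generated by the simple reflections $s_i$, $i\notin I$. So the Miura map is invertible in $\hA$, locally away from the root hyperplanes.

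\section{Obstacles in linearizing Virasoro symmetries}

\subsection{A closed formula}

Define an operator $\eta$ on $\cG$ by
\begin{equation}\label{eta}
\eta X=\frac pM\,X+\frac1\ka[m,X],\qquad X\in\cG_p,\quad 0\le p<M.
\end{equation}
The series \eqref{formula} can now be written as
\begin{equation}\label{formula2}
\cO(\ld)=\frac1{2\ka^2}\big((\ka-K_\Ta)W\mid W\big)+\frac14\,\tr\big(\Pi_\Ta\,\eta(\eta-1)\big).
\end{equation}
Its coefficients lie in $\cA$ by Lemma~\ref{lem-coord}.

\medskip

\begin{prfof}{Theorem~\ref{thm-formula}}
By \eqref{omB},
\begin{equation}\label{step1}
\nabla_k\cF_\mu-\frac1{2\ka M}\sum_{i+j=Mk}\om_i\om_j=\frac1{2\ka}\la\ld^kB^\perp\mid B^\perp\ra .
\end{equation}
It remains to sum the second derivatives in \eqref{Ok}. As in \cite{LWZZ,DVY}, they are expressed through the resolvents $R_j$:
\[
\pd_i\om_j=-\mu\Big(\big([(R_i)_{<0},R_j]_\fe\big)_\fh\Big)=-\ka\,\la D(R_i)_{<0}\mid R_j\ra .
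\]
The pairs of positive exponents with sum $Mk$ are $(i+Mb,\ M(k-b)-i)$, where $0<i<M$ and $0\le b<k$. Let $R_i^{[p]}$ be the term of degree $p$ in $R_i$. Such a pair contributes
\[
-\ka\sum_{p<-Mb}\big\la(D+b)R_i^{[p]}\mid\ld^kR_{-i}\big\ra .
\]
This expression vanishes for $b\ge k$, since $R_{-i}$ has only negative powers of $z$. We may thus sum over all $b\ge0$.

Write $p=\bar p-Ml$ with $0\le\bar p<M$; then $l\ge0$ because $p\le i$. The condition $p<-Mb$ means $b<l$, and $D+l=\eta$ on $R_i^{[p]}$. On this term, therefore,
\[
\sum_{b=0}^{l-1}(D+b)=\frac12\big(\eta(\eta-1)-D(D-1)\big).
\]
Summing over $p$, we obtain
\begin{equation}\label{step2}
\sum_{i+j=Mk}\pd_i\om_j=\frac\ka2\sum_{0<i<M}\Big\la\big(D(D-1)-\eta(\eta-1)\big)R_i\ \Big|\ \ld^kR_{-i}\Big\ra .
\end{equation}
By \eqref{DB}, and since $[B,\Ld_i]$ is orthogonal to $\fa$, we have $(DR_i\mid R_{-i})=i$. Applying $\ta$ to this identity gives
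\[
(D^2R_i\mid R_{-i})=-(DR_i\mid DR_{-i})=\frac{i^2}M+\frac1{\ka^2}\big([H_{-i},[H_i,B]]\mid B\big).
\]
The constants do not contribute to \eqref{step2}, because $k\ge1$. By \eqref{PiK}, the quantity $\frac1{2\ka M}\sum\pd_i\om_j$ is therefore the coefficient of $\ld^{-k}$ in
\[
\frac1{2\ka^2}(KB\mid B)-\frac14\,\tr\big(\Pi_\Ta\,\eta(\eta-1)\big).
\]
Subtracting this from \eqref{step1} yields \eqref{formula2}.
\end{prfof}

\begin{cor}\label{cor-short}
Let $\fg$ be untwisted and $\mu=\varpi_0$. Then $\eta(\eta-1)=0$, and
\begin{equation}\label{short}
\cO(\ld)=\frac12\sum_{\al}\Big(1-\frac{(\al\mid\al)}2\Big)(B_\al\mid B_{-\al}).
\end{equation}
Only short roots contribute. In particular $\cO=0$ in types A, D, E.
\end{cor}
\begin{prf}
From $\al_i^\vee=[e_i,f_i]_\fe$ we get $\mu(\al_i^\vee)=\ka(\eta E_i\mid F_i)$. Thus $\eta E_i=0$ for $i\ge1$. This means $m=-\rho^\vee/h$, where $\rho^\vee\in\cG_0$ is defined by $\al_i(\rho^\vee)=1$ for $i\ge1$. The eigenvalues of $\ad_{\rho^\vee}$ lie strictly between $-h$ and $h$, and modulo $h$ they give the gradation of $\cG$. Hence $\eta=0$ where the eigenvalue is nonnegative, and $\eta=1$ where it is negative.
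\end{prf}

\subsection{Vanishing of the obstacles}

We test $O_k$ in two ways. The first restricts the algebra and the level.

\begin{prp}\label{prp-level}
If $O_k=0$ for some $k\ge2$, then $\cG$ is simply-laced and $\ka=1$. If $O_1=0$, then $Km=\ka m$.
\end{prp}
\begin{prf}
Take $S\in\ld^{-1}\cG_0[[\ld^{-1}]]$. Then $\ad_S$ commutes with $\eta$, so the trace in \eqref{formula2} is constant. Also $B=m+\ka\,\ta S=\sum_{l\ge0}b_l\ld^{-l}$, where $b_0=m$ and $b_1,b_2,\ldots\in\cG_0$ are arbitrary. Therefore
\begin{equation}\label{abel}
O_k=\frac1{2\ka^2}\sum_{l=0}^k\big((\ka-K)b_l\mid b_{k-l}\big).
\end{equation}
The form is nondegenerate on $\cG_0$, which gives the claim for $k=1$. For $k\ge2$, the terms with $l=1,k-1$ show that $K=\ka$ on $\cG_0$. Since $K$ commutes with $\ad_E$, equation \eqref{aperp} gives $K=\ka$ on $\fa^\perp$. So $(\al\mid\al)=2\ka$ for all roots.
\end{prf}

The second test restricts the weight. Fix a vertex $i$. For $\xi\in\fp$, let $a_\xi$ be the coefficient of $e_i$ in $X^\xi$, and let $b_\xi=\al_i(X^\xi_\fh)$.

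\begin{lem}\label{lem-ric}
Let $y$ be an element of a ring containing $\cB$, to which the derivations $\pd_\xi$ are extended, and suppose that
\begin{equation}\label{ric}
\pd_\xi y=b_\xi\,y-a_\xi\,y^2,\qquad\xi\in\fp .
\end{equation}
Then the substitution $\sg:\Ta\mapsto e^{yf_i}\Ta$ commutes with all $\pd_\xi$, and
\begin{equation}\label{sgX}
\sg\big(X^\xi_\fh\big)=X^\xi_\fh-y\,a_\xi\,\al_i^\vee .
\end{equation}
\end{lem}
\begin{prf}
The $d_k$ with $k\ge1$ and the positive root spaces of $\fg$ other than $\C e_i$ span an $\ad_{f_i}$-stable subspace of positive degree. Modulo this subspace,
\[
e^{y\,\ad_{f_i}}X^\xi_{\ge0}\equiv a_\xi e_i+\big(X^\xi_\fh-ya_\xi\al_i^\vee\big)+\big(b_\xi y-a_\xi y^2\big)f_i .
\]
This proves \eqref{sgX}. With \eqref{ric} it also gives
\[
\big(e^{y\,\ad_{f_i}}X^\xi\big)_{<0}=(\pd_\xi y)f_i+e^{y\,\ad_{f_i}}X^\xi_{<0},
\]
which says that $e^{yf_i}\Ta$ satisfies the first equation of \eqref{flows}.
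\end{prf}

\begin{prp}\label{prp-weight}
If $O_k=0$ for some $k\ge1$, then $\mu_i:=\mu(\al_i^\vee)\in\{0,1\}$ for all $i$.
\end{prp}
\begin{prf}
Adjoin an indeterminate $y$ to $\cB$, and extend the derivations by \eqref{ric}. Write $a_j=a_{\Ld_j}$. By Lemma~\ref{lem-ric}, $\sg(\om_j)=\om_j+\mu_ia_jy$, and $\sg(\nabla_k\cF_\mu)$ has degree at most one in $y$. By \eqref{Ok}, the coefficient of $y^2$ in $\sg(O_k)$ is
\begin{equation}\label{ysq}
-\frac{\mu_i(\mu_i-1)}{2\ka M}\sum_{j+l=Mk}a_j\,a_l .
\end{equation}
It suffices to show that the sum is not identically zero.

We have $a_1=1$, which settles the case $Mk=2$. Otherwise take $S$ homogeneous of degree $2-Mk$. Then $a_j=0$ for $1<j<Mk-1$, so the sum is $2a_{Mk-1}$. This is a nonzero multiple of $\la S\mid\ld^k[\Ld_{-1},f_i]\ra$. Since the vertex $i$ has a neighbour, $[\Ld_{-1},f_i]=\sum_lk_l^\vee[f_l,f_i]\ne0$. Hence a suitable $S$ makes the sum nonzero.
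\end{prf}

\begin{prfof}{Theorem~\ref{thm-main}(i)}
For simply-laced $X_N$ and $\mu=\varpi_0$, all $O_k$ with $k\ge1$ vanish by \cite[Theorem 1.1]{Wu}; in the untwisted case this is also Corollary~\ref{cor-short}. In these types every vertex with $k_i^\vee=1$ is the image of the zeroth one under a diagram automorphism. So the same holds for every fundamental weight of level one.

Conversely, let $O_k=0$ for one $k\ge2$. By Propositions~\ref{prp-level} and \ref{prp-weight}, $X_N$ is simply-laced, $\sum k_i^\vee\mu_i=1$, and all $\mu_i\in\{0,1\}$. Hence $\mu$ is fundamental of level one.

Finally let $\fg$ be untwisted and $\mu=\varpi_0$, so that $m=-\rho^\vee/h$. We expand the identity $\tr(\Pi\,\eta(\eta-1))=0$ by means of \eqref{eta}. Since $\Pi\,\ad_m\Pi=0$ and $\tr(\Pi\,\ad_m^2)=2(Km\mid m)$, it becomes $2(Km\mid m)=h^{-2}\Sigma$, where $\Sigma=\sum j(h-j)$ is taken over the exponents $0<j<h$. Thus
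\[
\frac12\big((1-K)m\mid m\big)=\frac{2(\rho^\vee\mid\rho^\vee)-\Sigma}{4h^2}.
\]
The values are as follows.
\[
\renewcommand\arraystretch{1.4}
\begin{array}{c|cccc}
 & B_n & C_n & F_4 & G_2\\ \hline
h & 2n & 2n & 12 & 6\\
(\rho^\vee\mid\rho^\vee) & \frac{n(n+1)(2n+1)}6 & \frac{n(4n^2-1)}6 & 78 & 14\\
\Sigma & \frac{2n^3+n}3 & \frac{2n^3+n}3 & 92 & 10\\
\frac12((1-K)m\mid m) & \frac1{16} & \frac{n^2-1}{24n} & \frac19 & \frac18
\end{array}
\]
In each case $Km\ne m$, so $O_1\ne0$ by Proposition~\ref{prp-level}.
\end{prfof}

\section{Linearization of Virasoro symmetries}

\subsection{The dispersionless limit of the obstacles}

Let $\Delta$ be the invariant polynomial on $\cG$ whose restriction to $\fa$ is the product of all roots. It has degree $nM$ and is invariant under the automorphism that defines the gradation. Hence $\Delta(L)=\Delta(q+zE)$ is a polynomial of degree $n$ in $\ld$, with leading coefficient $\Delta(E)\ne0$.

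\begin{lem}\label{lem-disc}
Every polynomial in $\ld$ of degree $n$ with leading coefficient $\Delta(E)$ equals $\Delta(q+zE)$ for some $q\in\cG_0$. Consequently, for $q$ in a dense open set, the zeros of $\Delta(q+zE)$ are simple and avoid $0$ and any given finite set.
\end{lem}
\begin{prf}
The $n$ lower coefficients are homogeneous polynomials of positive degree on the $n$-dimensional space $\cG_0$. They define a finite, hence surjective, map to $\C^n$ provided their only common zero is $q=0$.

At a common zero, $E+sq$ is regular semisimple for all $s\in\C$. The regular part of $\fa$ is an unramified covering of its quotient by the Weyl group, and $\C$ is simply connected. So $E+sq$ is conjugate to an element $a(s)\in\fa$ holomorphic in $s\in\C$. Each $\al(a(s))$ is an eigenvalue of $\ad_{E+sq}$. It is thus an entire function with at most linear growth and no zeros, and so it is constant. It follows that $\ad_q=\lim_{s\to\infty}s^{-1}\ad_{E+sq}$ is nilpotent. Since $q$ is semisimple, $q=0$.
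\end{prf}

Let the superscript $[0]$ denote the part of differential degree zero.

\begin{prp}\label{prp-pole}
For fixed $q$, the series $\cO^{[0]}(\ld)$ and $\sum_{k\ge0}(\cD_kq)^{[0]}\ld^{-k}$ are expansions of rational functions of $\ld$. Let $u\ne0$ be a simple zero of $\Delta(L)$. Then exactly one pair of roots $\pm\al$ vanishes at $u$, the second function has at most a simple pole there, and
\begin{equation}\label{pole}
\cO^{[0]}(\ld)=\frac1{16}\Big(\frac{2\ka}{(\al\mid\al)}-1\Big)\frac{u^2}{(\ld-u)^2}+O\Big(\frac1{\ld-u}\Big).
\end{equation}
\end{prp}
\begin{prf}
By Lemma~\ref{lem-coord}, we may evaluate at a point $\Ta$ with the given $q$ and with $q'=q''=\dots=0$. There $[L,R_1]=-\pd_xR_1=0$, so $\Ta^{-1}L\Ta$ takes values in $\fa$. Hence $\Pi_\Ta$ and $K_\Ta$ are the operators $\Pi_L$ and $K_L$ attached as in \eqref{PiK} to the centralizer of $L$. Applying \eqref{DB} to $X=\Ta^{-1}L\Ta$, we find
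\begin{equation}\label{WL}
[W,L]=\ka(1-\Pi_L)DL,\qquad\Pi_LW=0 .
\end{equation}
These equations determine $W$. So $\Pi_L$, $K_L$ and $W$ are rational in $z$, and the first claim follows from \eqref{formula2} and \eqref{Dq}.

Let $z_0^M=u$, and let $\fl$ be the centralizer of the semisimple part of $L(z_0)$. The operator $\ad_{L(z_0)}$ is invertible on $\fl^\perp$. By the implicit function theorem there is a holomorphic map $g(z)$ into the adjoint group, defined near $z_0$, such that
\[
g^{-1}Lg=Z(z)+P(z).
\]
Here $Z$ lies in the center of $\fl$, $P$ lies in $[\fl,\fl]$, and $P(z_0)$ is nilpotent.

Up to a nonvanishing factor, $\Delta(L)$ is the discriminant of $[\fl,\fl]$ evaluated at $P(z)$. All basic invariants of $[\fl,\fl]$ vanish at $P(z_0)$. If $[\fl,\fl]$ had rank at least two, its discriminant would have larger degree than every basic invariant, and so would vanish at least to second order at $z_0$. Thus $[\fl,\fl]$ is spanned by the $\mathfrak{sl}_2$-triple $\mathsf e,\mathsf h,\mathsf f$ of a root $\al$. Moreover $P(z_0)\ne0$, again because the zero is simple. After changing $g$ we may assume
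\[
P=\mathsf e+\phi(z)\,\mathsf f,
\]
where $\phi$ has a simple zero at $z_0$.

We now conjugate everything by $g^{-1}$. The operator $\Pi_L$ becomes the projection onto the center of $\fl$ plus $(P\mid\cdot\,)P/(P\mid P)$. It has at most a simple pole. So does $K_L$, which by \eqref{PiK} depends linearly on $\Pi_L$. The element $DL$ becomes $\ta Z+(\ta\phi)\mathsf f+[Y,Z+P]$, where $Y=g^{-1}\ta g+\ka^{-1}g^{-1}mg$ is holomorphic. Since $(1-\Pi_L)\mathsf f=-[\mathsf h,P]/(4\phi)$, the solution of \eqref{WL} is
\[
W=\ka\Big((1-\Pi_L)Y-\frac{\ta\phi}{4\phi}\,\mathsf h\Big).
\]
This has at most a simple pole, and by \eqref{Dq} so does $\sum(\cD_kq)^{[0]}\ld^{-k}$.

Using $K_L\Pi_L=0$, $\Pi_L\mathsf h=0$ and $K_L\mathsf h=\frac12(\al\mid\al)\mathsf h$, we obtain
\begin{align*}
\frac{((\ka-K_L)W\mid W)}{\ka^2}={}&\big((\ka-\ka\Pi_L-K_L)Y\mid Y\big)\\
&+\Big(\ka-\frac{(\al\mid\al)}2\Big)\bigg(\Big(\frac{\ta\phi}{4\phi}\Big)^2(\mathsf h\mid\mathsf h)-\frac{\ta\phi}{2\phi}(Y\mid\mathsf h)\bigg).
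\end{align*}
In \eqref{formula2}, only the term containing $(\mathsf h\mid\mathsf h)=4/(\al\mid\al)$ can have a double pole. As $\ta\phi/\phi=u/(\ld-u)+O(1)$, we arrive at \eqref{pole}.
\end{prf}

\begin{prp}\label{prp-nec}
If the Virasoro symmetries of $\tau_\mu$ are linearizable, then $\cG$ is simply-laced and $\ka=1$.
\end{prp}
\begin{prf}
By Lemma~\ref{lem-D}, the degree zero part of \eqref{lin} gives, for $q\in\cU$,
\[
\cO^{[0]}(\ld)-\cO^{[0]}(\infty)+\od G_0\Big(\sum_{k\ge1}(\cD_kq)^{[0]}\ld^{-k}\Big)=\sum_{k\ge1}c_k\ld^{-k}.
\]
So the right hand side is a rational function, and it is independent of $q$. By Lemma~\ref{lem-disc}, choose $q\in\cU$ such that the zeros of $\Delta(L)$ are simple, nonzero, and different from the poles of this function. Proposition~\ref{prp-pole} then forces $(\al\mid\al)=2\ka$ at each zero.

The product of all roots of one given length extends to an invariant polynomial that does not vanish at $E$. Its value at $q+zE$ is a nonconstant polynomial in $z$. So every root length occurs at some zero, and all roots satisfy $(\al\mid\al)=2\ka$.
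\end{prf}

The proof uses only the first derivatives of $G_0$, so it applies equally to $G$ with smooth coefficients.

\subsection{Equivalence of tau functions of the same level}

The affine Weyl group acts on $\cG_0\cong(\cG_0\oplus\C c)/\C c$ through a finite group, and its translations act trivially. In this subsection $\cU$ is the orbit of a small ball that meets no root hyperplane; it is a finite disjoint union of balls. Thus $\hA$ contains $\al_i(q)^{-1}$ and a branch of $\log\al_i(q)$. Let
\[
\cT=\{\cF_\nu:\nu\in\fh^*\}\oplus\hA .
\]
Each $\pd_\xi$ maps $\cT$ linearly into $\hB$.

\begin{lem}\label{lem-sigma}
For each vertex $i$ there are a ring endomorphism of $\hB$ and a linear endomorphism of $\cT$, both denoted by $\sg_i$, with the following properties. They preserve $\hA$, agree on it, and commute with all $\pd_\xi$. Moreover $\sg_i\om_j-\om_j\in\hA$, and modulo elements of $\hA$ of positive degree,
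\begin{equation}\label{sigma}
\sg_iq\equiv s_i(q),\qquad\sg_i\cF_\nu\equiv\cF_{s_i\nu}-\nu(\al_i^\vee)\log\al_i(q).
\end{equation}
\end{lem}
\begin{prf}
The series
\[
w=\sum_{p\ge0}\Big(-\frac1{\al_i(q)}\,\pd_x\Big)^p\frac1{\al_i(q)}\ \in\hA
\]
solves $\pd_xw+\al_i(q)w=1$. Put $\varepsilon_\xi=\pd_\xi w+b_\xi w-a_\xi\in\hB$, so that $\varepsilon_{\Ld_1}=0$. We claim that all $\varepsilon_\xi$ vanish.

The coefficients of $e_i$ in \eqref{zc}, and the values of $\al_i$ on its degree zero part, give
\[
(\pd_\xi+b_\xi)a_\zeta-(\pd_\zeta+b_\zeta)a_\xi=a_{[\xi,\zeta]},\qquad
\pd_\xi b_\zeta-\pd_\zeta b_\xi=b_{[\xi,\zeta]}.
\]
It follows that $(\pd_\xi+b_\xi)\varepsilon_\zeta-(\pd_\zeta+b_\zeta)\varepsilon_\xi=\varepsilon_{[\xi,\zeta]}$. For $\xi=\Ld_1$ this reads
\[
\big(\pd_x+\al_i(q)\big)\varepsilon_\zeta=\varepsilon_{[\Ld_1,\zeta]}.
\]
The operator $\pd_x+\al_i(q)$ is injective on $\hB$. To see this, take the terms of highest degree in the $\om_j$, and among them those of lowest differential degree. Since $[\Ld_1,\Ld_j]=0$, we get $\varepsilon_{\Ld_j}=0$. Since $[\Ld_1,d_k]_\fe$ is a multiple of $\Ld_{1+Mk}$, we then get $\varepsilon_{d_k}=0$.

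Consequently $y=1/w$ satisfies \eqref{ric}. Lemma~\ref{lem-ric} gives a homomorphism $\sg_i:\cB\to\hB$ that commutes with the flows. By \eqref{sgX}, it shifts $\om_j$ by an element of $\hA$, and
\[
\sg_iq=q-y[E_i,F_i]\equiv s_i(q).
\]
Also $\sg_iq^{(p)}=\pd_x^p\sg_iq$. Hence $\sg_i$ extends to $\hB$ by Taylor expansion of the coefficient functions, and by the chain rule it still commutes with the flows.

Finally, define $\sg_i\cF_\nu=\cF_{s_i\nu}+\nu(\al_i^\vee)\log w$. As $\pd_\xi\log w=ya_\xi-b_\xi$, equation \eqref{sgX} yields
\[
\pd_\xi\sg_i\cF_\nu=-\nu\big(X^\xi_\fh-ya_\xi\al_i^\vee\big)=\sg_i\pd_\xi\cF_\nu ,
\]
as required.
\end{prf}

\begin{thm}\label{thm-equiv}
Let $\fg$ be arbitrary, and let $\mu,\mu'$ have the same nonzero level. Then there are $G\in\hA$, a constant $s$, and a ring automorphism $T$ of $\hB$ commuting with all $\pd_\xi$, such that $Tq-q$ lies in $\hA$ and has positive degree, and
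\begin{equation}\label{equiv}
T(\pd_\xi\cF_\mu)=\pd_\xi\big(\cF_{\mu'+s\delta}+G\big),\qquad\xi\in\fp .
\end{equation}
\end{thm}
\begin{prf}
The affine Weyl group contains translations $\mathrm t_\gamma$, where $\gamma$ runs over a lattice of rank $n$ that spans the weights of level zero modulo $\delta$. By \cite[\S\,6.5]{Kac},
\begin{equation}\label{transl}
\mathrm t_\gamma\nu=\nu+\nu(c)\gamma-\Big((\nu\mid\gamma)+\frac12(\gamma\mid\gamma)\,\nu(c)\Big)\delta ,
\end{equation}
with the standard form on $\fh^*$. Choose a basis $\gamma_1,\dots,\gamma_n$ of the lattice. Write each $\mathrm t_{\gamma_l}$ as a product of simple reflections, and let $T_l$ be the corresponding product of the $\sg_i$. We need no relations among the $\sg_i$.

Translations act trivially on $\cG_0$, so by \eqref{sigma} the operator $T_l-1$ raises the differential degree on $\hA$. It maps each $\om_j$ into $\hA$. On $\cT/\hA=\fh^*$ it induces the nilpotent operator $\mathrm t_{\gamma_l}-1$. Hence, modulo the elements of $\hA$ of degree greater than any fixed $d$, the operator $T_l-1$ is nilpotent on $\cT$ and on each $\C\om_j\oplus\hA$.

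For $\mathbf p=(p_1,\dots,p_n)\in\Z_{\ge0}^n$ put $T^{\mathbf p}=T_1^{p_1}\cdots T_n^{p_n}$. By the binomial formula, the image under $T^{\mathbf p}$ of $\om_j$, or of any element of $\cT$, is polynomial in $\mathbf p$ in each differential degree. We use these polynomials to define $T^{\mathbf p}$ on $\cT$ and on $\hB$ for all $\mathbf p\in\C^n$.

By Lemma~\ref{lem-D}, the multiplicativity of $T^{\mathbf p}$ and its commutation with the $\pd_\xi$ are, in each degree, polynomial identities in $\mathbf p$. They hold on $\Z_{\ge0}^n$, hence on $\C^n$. The map $T^{\mathbf p}$ is invertible on $\hB$, since $T^{\mathbf p}-1$ raises the degree on $\hA$ and sends $\om_j$ into $\hA$.

On $\cT/\hA$ the map $T^{\mathbf p}$ is given by \eqref{transl} with $\gamma=\sum p_l\gamma_l$, because both are polynomial in $\mathbf p$. Since $\ka\ne0$, we can choose $\mathbf p$ with $\mu+\ka\gamma\equiv\mu'$ modulo $\C\delta$. Then $T=T^{\mathbf p}$ sends $\cF_\mu$ to an element $\cF_{\mu'+s\delta}+G$, which gives \eqref{equiv}.
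\end{prf}

\begin{prfof}{Theorem~\ref{thm-main}(ii)}
The necessity is Proposition~\ref{prp-nec}. Conversely, let $X_N$ be simply-laced and let $\mu'$ have level one. By part (i), $\cF=\cF_{\varpi_0}$ satisfies
\[
\nabla_0\cF=\hbox{const},\qquad
\nabla_k\cF=\frac1{2M}\sum_{i+j=Mk}\big(\pd_i\pd_j\cF+\pd_i\cF\,\pd_j\cF\big),\quad k\ge1 .
\]
Apply the automorphism $T$ of Theorem~\ref{thm-equiv} for $\mu=\varpi_0$. It shows that $\cF_{\mu'}+G$ satisfies the same equations, with possibly another constant in the first. Thus $e^G\tau_{\mu'}$ meets Definition~\ref{def-lin}, with $c_k=0$ for $k\ge1$.
\end{prfof}

\begin{rmk}
In this construction $G_0$ is a linear combination of logarithms of roots, up to a constant. The higher $G_d$ have rational coefficients, with poles only on root hyperplanes. A polynomial $G$ could not remove a nonzero obstacle. Indeed, $M\nabla_0$ is the Euler operator for the positive weights used in Lemma~\ref{lem-coord}, so for $G\in\cA$ equation \eqref{lin} with $k=0$ forces $G$ to be constant.
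\end{rmk}

\section{Examples}

\subsection{Obstacles for hierarchies of types $B_n^{(1)}$ and $A_1^{(1)}$}

\begin{exa}
Let $\fg$ be of type $B_n^{(1)}$ and $\mu=\varpi_0$. In the vector representation, with invariant quadratic form $Q$, the form on $\cG$ is half the trace form. Let $\mathbf n_0$ be a unit vector annihilated by $\fa$. The sum of $(B_\al\mid B_{-\al})$ over the short roots is then $-Q(B\mathbf n_0)$. We have $B=\Psi^{-1}\ta\Psi$, where $\Psi=z^{-\rho^\vee}\Ta$. So \eqref{short} becomes
\[
\cO(\ld)=-\frac14\,Q\Big(\ld\frac{\pd\mathbf n}{\pd\ld}\Big),\qquad\mathbf n=\Psi\mathbf n_0 .
\]
Up to sign, $\mathbf n$ is the unique formal Laurent series of unit length in the kernel of the Lax operator in the homogeneous realization. The formula is unchanged by gauge transformations independent of $\ld$.

For $n=2$ we use the matrices, the variable $x$ and the canonical coordinates $u,v$ of \cite[Section 5.2]{Wu}. Then $Q=2y_1y_5-2y_2y_4+y_3^2$, and the kernel vector is
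\[
\mathbf y=\big(\chi''-(\tfrac\ld2-v)\psi,\ -\chi',\ \chi,\ -\psi',\ \psi\big),\qquad\chi=\psi''+u\psi .
\]
The normalization $Q(\mathbf y)=-\ld$ gives $\psi=1+\psi_1/\ld+\cdots$, with $\psi_1=v+u_{xx}+u^2/2$. Then $Q(\pd_\ld\mathbf y)=\psi_1\ld^{-2}+\cdots$, and so
\[
\cO(\ld)=\frac1{16}+\frac14\Big(v+u_{xx}+\frac{u^2}2\Big)\frac1\ld+\cdots .
\]
This value of $O_1$ agrees with the one that results from the recursive computation in \cite{Wu}.
\end{exa}

\begin{exa}
Let $\fg$ be of type $A_1^{(1)}$, and write $q=v[E_1,F_1]$. By homogeneity, $O_1$ is a linear combination of $v_x$ and $v^2$. Its coefficients are fixed by \eqref{abel} and \eqref{ysq}:
\[
O_1=\frac1{8\ka}\Big((\ka-1)(\mu_0-\mu_1)\,v_x-\big(\mu_0^2-\mu_0+\mu_1^2-\mu_1\big)v^2\Big),\qquad\ka=\mu_0+\mu_1 .
\]
It vanishes for $\mu=\varpi_0+\varpi_1$, whose level is two. So the restriction $k\ge2$ in Theorem~\ref{thm-main}(i) cannot be dropped.
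\end{exa}

\subsection{Linearization for the Kaup-Kupershmidt hierarchy}

\begin{exa}
Let $\fg$ be of type $A_2^{(2)}$, and again write $q=v[E_1,F_1]$. The weights of level one are $\mu=(1-2a)\varpi_0+a\varpi_1$. The value $a=0$ gives the tau function of the Sawada-Kotera hierarchy, and $a=1/2$ gives the tau function $\tau^{\{1\}}$ of the Kaup-Kupershmidt hierarchy.

The reflections act by $s_1:a\mapsto-a$ and $s_0:a\mapsto1-a$, so $\sg_0\sg_1$ lifts the translation $a\mapsto a+1$. By \eqref{sigma}, $G_0=g(a)\log v$ up to a constant, where the polynomial $g$ satisfies $g(0)=0$ and $g(a+1)=g(a)-1-3a$. Hence
\[
G_0=\frac{a(1-3a)}2\,\log v .
\]
The Kaup-Kupershmidt variable $u$ is proportional to $v^2$ in degree zero. By Theorem~\ref{thm-main}, the Virasoro symmetries act nonlinearly on $\tau^{\{1\}}$, as noted in \cite{Wu}, but they act linearly on
\[
\tilde\tau=u^{-1/16}\exp\big(\hbox{terms of positive differential degree}\big)\,\tau^{\{1\}} .
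\]
\end{exa}

\section{Conclusion and remarks}

Table~1 summarizes the classification. It holds for every twist $r$ and every set of marked vertices.

\begin{table}[h]
\caption{}
\begin{center}
\begin{tabular}{ccc}
\hline\hline
Type $X_N$ & Weight $\mu$ of nonzero level & Virasoro symmetries of $\tau_\mu$\\
\hline
A, D, E & fundamental, of level one & linear\\
A, D, E & any other weight of level one & nonlinear, but linearizable\\
A, D, E & level different from one & not linearizable\\
B, C, F, G & arbitrary & not linearizable\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

For untwisted $\fg$ and $I=\{0\}$, the central invariants found in \cite{DLZ} are $c_\al=1/\big(12(\al\mid\al)\big)$. At level one the coefficient in \eqref{pole} is therefore $\frac32(c_\al-\frac1{24})$. The double poles of $\cO^{[0]}$ thus recover the central invariants in that case, and they remain defined when no bi-Hamiltonian structure is available.

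Heuristically, $\cO(\ld)$ is an expectation value of the coset Virasoro field \cite{GKO} of $\fg$ relative to its principal Heisenberg subalgebra. We have not used or proved this interpretation. Some questions also remain. For the vanishing of $O_1$ alone we have only the necessary conditions of Propositions~\ref{prp-level} and \ref{prp-weight}. We have not treated the hierarchies of \cite{dGHM} built on other Heisenberg subalgebras, nor the question whether a twisted hierarchy can have a second local Hamiltonian structure.

\end{document}
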